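\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\LL}{\mathbf{K}}
\newcommand{\bfield}{\beta_{\mathrm{field}}}
\newcommand{\gfield}{\gamma_{\mathrm{field}}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the degree bound $(p+3)/2$\\ for fields of rational invariants of $\ZZ/p\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

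\begin{document}

\maketitle

\begin{abstract}
Blum-Smith, Garcia, Hidalgo, and Rodriguez proved that if a non-modular representation of $\ZZ/p\ZZ$ contains at least three distinct nontrivial characters, then its field of rational invariants is generated by polynomials of degree at most $(p+3)/2$. We give a short proof. It rests on the fact that, for each $0\leq s\leq p$, two variables carrying different characters admit an invariant monomial of degree $s$ or of degree $p-s$. This replaces the case analysis and the estimates of the original argument. We also prove the same authors' lower bounds by counting dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a finite group $G$ act linearly on a finite-dimensional vector space $V$ over a field $\KK$. This note concerns
\[
\bfield(G,V):=\min\bigl(d:\text{the invariant polynomials of degree}\leq d\text{ generate the field }\KK(V)^G\bigr),
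\]
mainly when $G$ has prime order. We also consider $\gfield(G,V)\leq\bfield(G,V)$, the least $d$ for which there are $\dim V$ algebraically independent invariant polynomials of degree $\leq d$. Our aim is a simpler proof of the bounds on these numbers found by Blum-Smith, Garcia, Hidalgo, and Rodriguez \cite{BGHR}.

\subsection{Context and motivation}

\paragraph{Rings and fields.}
Suppose $V$ is a nontrivial representation of $G=\ZZ/p\ZZ$ that is \emph{non-modular}, meaning that the characteristic of $\KK$ does not divide $|G|$. Then the ring $\KK[V]^G$ needs a generator of degree $p$, so Noether's bound $|G|$ cannot be lowered. It was discovered in \cite{BGHR} that for the field $\KK(V)^G$, about half of this degree is enough as soon as three distinct nontrivial characters are present.

\paragraph{Signal processing.}
Generators of $\KK(V)^G$ distinguish generic orbits. For this reason, upper bounds on $\bfield$ control the number of samples needed to recover a generic signal from noisy copies of it that have been moved by random group elements \cite{BBKNPW}.

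\subsection{Results and methods}

\paragraph{Results.}
For abelian $G$ and non-modular $V$, let $m$ count the distinct nontrivial characters that occur in $V$ over an algebraic closure of $\KK$. We prove both main results of \cite{BGHR}, with no added hypotheses. They are Theorems~3.1--3.2 and Theorem~3.11 there.

\begin{theorem*}[Lower bound; Theorem~\ref{thm:lower}]
If $V$ is faithful of dimension $N$, then $\gfield(G,V)\geq\sqrt[N]{|G|}$. If in addition $G$ is abelian and $V$ is non-modular, then $\gfield(G,V)\geq\sqrt[m]{|G|}$.
\end{theorem*}

\begin{theorem*}[Upper bound; Theorem~\ref{thm:upper}]
Let $p$ be an odd prime. Every non-modular representation $V$ of $G=\ZZ/p\ZZ$ with $m\geq3$ satisfies
\[
\bfield(G,V)\leq\frac{p+3}{2}.
\]
\end{theorem*}

\paragraph{Methods.}
The contribution of this note is the proof of the upper bound. Take two variables whose characters are nontrivial, unequal, and not inverse. Solving one linear congruence gives an invariant monomial in them of degree $s$ or $p-s$. So there is one of degree $(p\pm1)/2$ and another of degree $(p\pm3)/2$. If their exponent vectors were proportional, the quotient of the larger by the smaller would be an invariant monomial of degree $1$ or $2$, and there is none. Hence the exponent vectors are independent. In the plane, this is enough to produce a lattice basis within the same degree bound.

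To pass to many variables, let $F$ be the field generated by the invariants of degree at most $(p+3)/2$. The two-variable result shows that $\KK(V)=F(x_1)$ for a variable $x_1$ with $x_1^p\in F$. This forces $F=\KK(V)^G$.

Beyond basic algebra, the only result we quote is Artin's theorem: a field has degree $|G|$ over the fixed field of a finite group $G$ of its automorphisms.

\subsection{Prior art on $\bfield$; comparison of proofs}

Fleischmann, Kemper, and Woodcock proved that $\bfield\leq|G|$ in every characteristic \cite[Corollary~2.3]{FKW}. Hubert and Labahn \cite{HL} studied rational invariants of finite abelian groups through lattices of exponent vectors.

The only earlier proof of the full upper bound that we know is the one in \cite{BGHR}. It first translates field generation into lattice generation (Lemmas~2.4--2.6 there) and removes trivial and repeated characters (Lemmas~2.9 and 2.11). It then glues lattices together in an induction on $m$ (Proposition~3.9). The core is the two-character bound (Proposition~4.4), which is split into three cases according to the quotients in two divisions with remainder. Each case has its own construction and its own estimate, and two of the estimates use convexity.

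Here the three cases and their estimates are replaced by the argument outlined above. The computation of $[\KK(V):F]$ makes the translation lemmas, the removal of characters, and the induction unnecessary. We keep two ideas from \cite{BGHR}. One is to work with overlapping pairs of non-inverse characters. The other is to obtain a planar lattice basis from a triangle of least area, a classical device used in \cite[Proposition~4.1]{BGHR}. The fact about degrees $s$ and $p-s$ is also implicit in that paper: it follows from properties 1 and 2 in its Proposition~4.5, on Hilbert series, which plays no part in its upper bound. What is new is the use of this fact to get the bound. Everything we need is proved below.

For the lower bounds, \cite{BGHR} uses Hadamard's inequality in the abelian case and a B\'ezout-type inequality going back to Kemper \cite[Corollary~1.8]{Kemper} in general. We use a dimension count instead. It is the standard kind of count by which one shows that $N+1$ polynomials in $N$ variables are algebraically dependent, and we claim no novelty for the technique.

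Two later papers give related upper bounds. Blum-Smith and Derksen \cite{BD} show that $\bfield\leq2D+1$ in the non-modular case, where $D$ is the least degree in which polynomials span $\KK(V)$ over $\KK(V)^G$. This does not yield $(p+3)/2$ in general, since $D\geq(p-1)/3$ for the characters $1,-1,2$. Blum-Smith, Crane, Guzman, Menenses, and Song-Hurewitz \cite{BCGMS} use the geometry of numbers to prove $\bfield\leq\lceil2p/m\rceil$ when the set of characters is closed under inversion and $p$ is large in terms of $m$.

\medskip
Section~\ref{sec:setup} sets up notation and deals with the ground field. Section~\ref{sec:general} proves the two theorems, apart from one statement about planar lattices, which is proved in Section~\ref{sec:two}. Section~\ref{sec:open} describes the limits of the method.

\section{Invariant fields and lattices}\label{sec:setup}

The following notation is used throughout.
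\begin{itemize}
\item $G$ is a nontrivial finite group, and $V$ is a faithful representation of $G$ over $\KK$ of dimension $N$.
\item $\KK[V]$ is the symmetric algebra of $V^*$, and $\KK(V)$ is its fraction field.
\item $\KK[V]^G_{\leq d}$ is the space of invariant polynomials of degree $\leq d$, and $F_d(V)$ is the field it generates over $\KK$.
\item $V_\LL:=\LL\otimes_\KK V$ for a field extension $\LL/\KK$.
\end{itemize}
We have $F_d(V)\subset\KK(V)^G$, and $[\KK(V):\KK(V)^G]=|G|$ by Artin's theorem. Therefore
\begin{equation}\label{eq:criterion}
\bfield(G,V)\leq d\quad\Longleftrightarrow\quad[\KK(V):F_d(V)]\leq|G|.
\end{equation}
This criterion lets us enlarge the ground field (compare \cite[Lemma~2.1]{BGHR}).

\begin{lemma}\label{lem:base}
If $\LL/\KK$ is a finite extension, then $\bfield(G,V_\LL)=\bfield(G,V)$.
\end{lemma}

\begin{proof}
The ring $\LL\otimes_\KK\KK(V)$ is a localization of $\LL[V_\LL]$, so it and its subring $\LL\otimes_\KK F_d(V)$ are domains. Each is finite-dimensional over a field, so each is a field. The first is therefore $\LL(V_\LL)$. The second is $F_d(V_\LL)$, because invariance is a system of linear equations over $\KK$, so that $\KK[V]^G_{\leq d}$ spans $\LL[V_\LL]^G_{\leq d}$ over $\LL$. Hence $[\LL(V_\LL):F_d(V_\LL)]=[\KK(V):F_d(V)]$ for all $d$, and \eqref{eq:criterion} applies.
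\end{proof}

Suppose $G$ is abelian, $V$ is non-modular, and $\KK$ contains the $|G|$th roots of unity. Then the action is diagonalizable, and we use some further notation.
\begin{itemize}
\item $x_1,\dots,x_N$ is a basis of $V^*$ such that $G$ acts on each $x_i$ by a character. These are the inverses of the characters in $V$, a distinction that affects none of our hypotheses. A polynomial is invariant exactly when all of its monomials are.
\item For $G=\ZZ/p\ZZ$, fix a generator of $G$ and a primitive $p$th root of unity $\zeta$. The generator multiplies $x_i$ by $\zeta^{A_i}$, and we identify the character of $x_i$ with $A_i\in\ZZ/p\ZZ$.
\item For $A,B\in\ZZ/p\ZZ$, put
\[
L(A,B):=\{(a,b)\in\ZZ^2: Aa+Bb=0\text{ in }\ZZ/p\ZZ\}.
\]
Thus the Laurent monomial $x_i^ax_j^b$ is invariant exactly when $(a,b)\in L(A_i,A_j)$.
\item $\NN=\{0,1,2,\dots\}$, and the \emph{degree} of a point $(a,b)\in\NN^2$ is $a+b$.
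\end{itemize}

\section{General results}\label{sec:general}

The two subsections below are independent of each other.

\subsection{Lower bounds for general $G$}

\begin{theorem}\label{thm:lower}
Let $V$ be a faithful representation of $G$ of dimension $N$ over any field, and let $d=\gfield(G,V)$. Then $|G|\leq d^N$. If $G$ is abelian and $V$ is non-modular, then $|G|\leq d^m$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_N$ be algebraically independent invariant polynomials of degree $\leq d$. Let $h_1,\dots,h_{|G|}$ be a basis of $\KK(V)$ over $\KK(V)^G$. After multiplying by a common denominator, we may assume the $h_j$ are polynomials, say of degree $\leq c$. For $t\in\NN$, the products $h_jf_1^{a_1}\cdots f_N^{a_N}$ with $a_i\in\NN$ and $\sum a_i\leq t$ are linearly independent over $\KK$, and they have degree $\leq dt+c$. So
\[
|G|\binom{t+N}{N}\leq\binom{dt+c+N}{N}.
\]
Dividing by $t^N$ and letting $t\to\infty$ gives $|G|\leq d^N$.

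Now let $G$ be abelian and $V$ non-modular. Adjoin the $|G|$th roots of unity to $\KK$. The $f_i$ remain algebraically independent, since extension of scalars preserves the linear independence of the monomials in them. The exponent vectors of the invariant monomials of degree $\leq d$ in $x_1,\dots,x_N$ then span $\QQ^N$. Otherwise they would generate a lattice of rank less than $N$, and all the $f_i$ would lie in a field generated by fewer than $N$ Laurent monomials.

Let $W$ be the diagonal representation whose coordinates $y_1,\dots,y_m$ carry the distinct nontrivial characters of the $x_i$. It is faithful because $V$ is. Replace each $x_i$ by the $y_j$ with the same character, or by $1$ if its character is trivial. This substitution sends invariant monomials to invariant monomials without raising degrees, and on exponent vectors it is a linear surjection $\QQ^N\to\QQ^m$. So $W$ has $m$ invariant monomials of degree $\leq d$ with linearly independent exponent vectors. Such monomials are algebraically independent, so the first part, applied to $W$, gives $|G|\leq d^m$.
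\end{proof}

\subsection{Upper bound for $G=\ZZ/p\ZZ$}

We need the following statement, whose proof occupies Section~\ref{sec:two}.

\begin{proposition}\label{prop:two}
Let $p$ be an odd prime, and let $A,B\in\ZZ/p\ZZ$ be nonzero with $A\neq\pm B$. Then $L(A,B)$ is generated by points of $\NN^2$ of degree at most $(p+3)/2$.
\end{proposition}

\begin{theorem}\label{thm:upper}
Let $p$ be an odd prime and let $V$ be a non-modular representation of $G=\ZZ/p\ZZ$. Suppose that, over an algebraic closure of $\KK$, it contains two nontrivial characters that are neither equal nor inverse, as it does whenever $m\geq3$. Then
\[
\bfield(G,V)\leq\frac{p+3}{2}.
\]
\end{theorem}

\begin{proof}
The representation is nontrivial, hence faithful. By Lemma~\ref{lem:base}, we may assume that $\KK$ contains the $p$th roots of unity. Put $F:=F_{(p+3)/2}(V)$.

Call indices $i,j$ \emph{linked} if $A_i,A_j$ are nonzero and $A_i\neq\pm A_j$. In that case Proposition~\ref{prop:two} writes every invariant Laurent monomial in $x_i,x_j$ as a product of integer powers of monomials in $F$. In particular, $F$ contains $x_i^p$ and $x_i^{-c}x_j$, where $c$ is an integer with $cA_i=A_j$. Thus
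\[
x_i^p\in F\quad\text{and}\quad x_j\in F(x_i)\qquad\text{whenever $i,j$ are linked.}
\]

Number the variables so that $1$ and $2$ are linked. Then $x_1^p\in F$ and $x_2\in F(x_1)$. Consider any index $j$. If $A_j=0$, then $x_j\in F$. Otherwise $j$ is linked to $1$ or to $2$, because the sets $\{\pm A_1\}$ and $\{\pm A_2\}$ are disjoint. In either case $x_j\in F(x_1)$. So $\KK(V)=F(x_1)$ has degree at most $p$ over $F$, and the theorem follows from \eqref{eq:criterion}.
\end{proof}

\section{Two distinct nontrivial characters}\label{sec:two}

Let $p,A,B$ be as in Proposition~\ref{prop:two}, and write $L=L(A,B)$. The hypotheses force $p\geq5$.

\begin{lemma}\label{lem:complement}
For each integer $0\leq s\leq p$, the set $L\cap\NN^2$ contains a point of degree $s$ or a point of degree $p-s$.
\end{lemma}

\begin{proof}
Since $A\neq B$, there is an integer $0\leq a<p$ with $(A-B)a=-Bs$ in $\ZZ/p\ZZ$. This says that $(a,s-a)\in L$. If $a\leq s$, take this point. If $a>s$, take $(p,0)-(a,s-a)=(p-a,\,a-s)$.
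\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\Delta\subset\RR^2$ be the triangle defined by $a,b\geq0$ and $a+b\leq(p+3)/2$. Lemma~\ref{lem:complement}, with $s=(p+1)/2$ and then $s=(p+3)/2$, gives two nonzero points of $L\cap\Delta$, of degrees
\[
\frac{p\pm1}{2}\qquad\text{and}\qquad\frac{p\pm3}{2}.
\]
Whatever the two signs are, these degrees differ by $1$ or $2$. If the points were proportional, the larger minus the smaller would be a point of $L\cap\NN^2$ of degree $1$ or $2$. There is no such point, because $A$, $B$, $2A$, $A+B$, and $2B$ are all nonzero. So $L\cap\Delta$ contains a linearly independent pair.

Among all such pairs, choose $\bfu,\bfv$ with $|\det(\bfu,\bfv)|$ least. Suppose they do not generate $L$. Reducing modulo $\ZZ\bfu+\ZZ\bfv$, we find a nonzero point $\bfw=\lambda\bfu+\mu\bfv$ of $L$ with $0\leq\lambda,\mu<1$. We may assume that $\lambda+\mu\leq1$: otherwise $\lambda,\mu$ are both positive, and we replace $\bfw$ by $\bfu+\bfv-\bfw$. Then $\bfw$ lies in the triangle with vertices $0,\bfu,\bfv$, and hence in $\Delta$. By symmetry we may assume $\lambda>0$. Now $\det(\bfw,\bfv)=\lambda\det(\bfu,\bfv)$ contradicts the choice of $\bfu,\bfv$. So $\bfu,\bfv$ generate $L$.
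\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\begin{example}
Let $p=13$ and $(A,B)=(1,3)$. For $s=7$, the congruence in Lemma~\ref{lem:complement} gives the point $(4,3)$. For $s=8$ it gives $(12,-4)$, which is exchanged for $(1,4)$, of degree $13-8=5$. These two points have determinant $13$, which is the index of $L$ in $\ZZ^2$, so they already form a basis. The invariant field is $\KK(x_1^4x_2^3,\,x_1x_2^4)$.
\end{example}

\section{Open questions}\label{sec:open}

\subsection{The conjectured sharp bound}

Under the hypothesis of Theorem~\ref{thm:upper}, which allows $m=2$, the number $(p+3)/2$ is best possible, as was observed in \cite{BGHR}. Indeed, for $N=2$ and the characters $1,2$, the only nonconstant invariant monomial of smaller degree is $x_1x_2^{(p-1)/2}$. For general $m$, \cite[Conjecture~5.1]{BGHR} predicts $\bfield\leq\lceil p/\lceil m/2\rceil\rceil$, which equals $(p+1)/2$ when $m=3$. Our argument uses only two variables at a time and does not give this stronger bound. See \cite{BCGMS} for progress on it.

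\subsection{Composite order}

It is asked in \cite[Question~5.13]{BGHR} whether the two-character bound remains true when $p$ is replaced by an arbitrary integer $n$. The proofs in Section~\ref{sec:two} work unchanged for odd $n\geq5$, provided that $A-B$ is a unit modulo $n$. Without some restriction, the answer is negative.

\begin{example}
Let $\ZZ/8\ZZ$ act on $x_1,x_2$ by the characters $1$ and $3$, which are neither equal nor inverse. For $b=0,1,\dots,5$, the least $a\geq0$ with $a+3b\equiv0\pmod8$ is $0,5,2,7,4,1$, respectively. So $x_1^2x_2^2$ is the only nonconstant invariant monomial of degree at most $5$, and $\bfield\geq6>(8+3)/2$.
\end{example}

This suggests the following quantitative form of \cite[Question~5.6]{BGHR}.

\begin{question}
Let $V$ be a faithful non-modular representation of $\ZZ/n\ZZ$ containing two nontrivial characters that are neither equal nor inverse. Is $\bfield(\ZZ/n\ZZ,V)\leq n/2+2$?
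\end{question}

\end{document}
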